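\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Op}{\mathrm{O}_p}
\newcommand{\Cent}{\mathrm{C}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\C}{\mathsf{C}}

\title{A short proof of the classification of finite groups\\
with two nonlinear irreducible Brauer characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
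Jiang and Zeng determined the finite groups with exactly two nonlinear
irreducible $p$-Brauer characters. We give a short proof of their theorem.
It uses no computer, and it avoids the classifications of solvable doubly
transitive groups, of solvable groups of rank $3$ and of Suzuki $2$-groups.
It also shows that their list needs three corrections.
\end{abstract}

\section{Introduction}

A finite group with very few nonlinear irreducible characters has a rigid
structure, and one can often list all such groups. These lists supply the base
cases and the extremal examples of more general theorems.

Fix a prime $p$, and let $\nu(G)$ be the number of nonlinear irreducible
$p$-Brauer characters of a finite group $G$. Among groups of order prime to $p$,
those with $\nu(G)=1$ were found by G.~Seitz \cite{Sei}, and those with
$\nu(G)=2$ by P.~P\'alfy \cite{Pal}. Groups of arbitrary order were treated by
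S.~Dolfi and G.~Navarro \cite{DN} for $\nu(G)=1$, and by F.~Jiang and Y.~Zeng
\cite{JZ} for $\nu(G)=2$. The proof in \cite{JZ} rests on \cite{DN}, on the
classifications of Huppert \cite{Hup57}, Foulser \cite{Fou} and Higman
\cite{Hig}, and on several searches with \textsf{GAP}.

Our aim is to prove the theorem of Jiang and Zeng, in corrected form, without
any of these. Since $\nu(G)=\nu(G/\Op(G))$, we assume that $\Op(G)=1$.

The statement needs some notation. We write $\C_n$, $\mathsf D_n$,
$\mathsf Q_n$ and $\mathsf{SD}_n$ for the cyclic, dihedral, generalized
quaternion and semidihedral groups of order $n$, and $\mathsf{Dic}_n$ for the
dicyclic group of order $4n$. On the field $\F_{q^n}$, with $q$ prime, let
$\omega$ be multiplication by a primitive element and let $\phi$ be the map
$x\mapsto x^q$. Put $\Gamma_0(q^n)=\langle\omega\rangle$ and
$\Gamma(q^n)=\langle\omega,\phi\rangle$.

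Let $B(2^m)$ be the Borel subgroup of $\mathrm{PGU}_3(2^m)$. With
$\bar a=a^{2^m}$, its Sylow $2$-subgroup consists of the pairs
$(a,b)\in\F_{2^{2m}}^2$ with $b+\bar b=a\bar a$, multiplied by
$(a,b)(c,d)=(a+c,\,b+d+a\bar c)$. A complement is $\F_{2^{2m}}^\times$, where
$\mu$ acts by $(a,b)\mapsto(\mu a,\mu\bar\mu b)$. Thus $B(2)\cong\SL_2(3)$.

For odd $q$, let $\Lambda$ be the group of scalars in $\GL_2(q)$, and let $N$ be
the normalizer of a subgroup $Q\cong\mathsf Q_8$. Let $E\le\GL_4(3)$ be
extraspecial of type $2^{1+4}_-$. Both $Q$ and $E$ have a unique faithful
irreducible representation. So they are unique up to conjugacy, and all their
automorphisms are induced by their normalizers. Hence
$N/\Lambda\cong\mathsf S_4$, $N'\cong\SL_2(3)$ and
$\mathrm N_{\GL_4(3)}(E)/E\cong\mathsf S_5$. We call the following six groups
$H\le\GL_n(q)$ \emph{exceptional}.
\[
\begin{array}{c|cccccc}
q^n & 5^2 & 7^2 & 3^4 & 7^2 & 17^2 & 23^2\\ \hline
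H & N & N\cap\SL_2(7) & E.(\C_5\rtimes\C_4) & N' & N'\Lambda & N'\Lambda\\
|H| & 96 & 48 & 640 & 24 & 192 & 264
\end{array}
\]

\begin{mainthm}\label{thmA}
Let $G$ be a finite group with $\Op(G)=1$. Then $\nu(G)=2$ if and only if either
$(G,p)$ is one of
\[
(\mathsf A_5,5),\ (\mathsf S_5,2),\ (\mathrm{PGL}_2(7),2),\ (\mathrm M_{10},2),\
(\Aut(\mathsf A_6),2),\ (\mathrm{P\Sigma L}_2(8),3),
\]
or $G$ is solvable and one of the following holds. Here $q\neq p$ is a prime,
and linear groups are given up to conjugacy.
\begin{description}
\item[(1)] $p\nmid|G|$, and $G$ is an extraspecial $3$-group or a $2$-group with
$|G'|=2$ and $|\Z(G)|=4$.
\item[(2)] $G=V\rtimes H$ for a faithful primitive $H$-module $V$ of order $q^n$.
Either $p=2$ and $H$ is exceptional, or $H\le\Gamma(q^n)$ and one of the
following holds:
 \begin{description}
 \item[(2a)] $p>3$, $q^n=9$ and $H\cong\mathsf Q_8$, that is,
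 $G\cong\mathrm{PSU}_3(2)$;
 \item[(2b)] $p=2$, $q^n\in\{5^2,3^4\}$, and $H$ is $\Gamma(q^n)$ or
 $\langle\omega^2,\omega\phi\rangle$;
 \item[(2c)] $q^n=2^{2m}$, $2^m+1$ is a power of $p$, and
 $H=\Gamma_0(q^n)\rtimes\langle\phi^m\rangle$;
 \item[(2d)] $G$ is a Frobenius group, $|H|=(q^n-1)/2$, and $H'$ is a $p$-group;
 \item[(2e)] $p=n=2$, $q$ is a Mersenne prime, and
 $H\cong\mathsf D_{2(q+1)}\times\C_{(q-1)/2}$;
 \item[(2f)] $p=n=2$, $q=3\cdot2^k-1\ge11$, and
 $H\cong\mathsf{SD}_{4(q+1)/3}\times\C_{(q-1)/2}$ has a regular orbit on $V$.
 \end{description}
\item[(3)] $G=V\rtimes H$ for a faithful irreducible $H$-module $V=V_1\oplus V_2$
with $|V_i|=q^k$, and $H\le\Gamma(q^k)\wr\langle\sigma\rangle$, where the
involution $\sigma$ swaps $V_1$ and $V_2$. With $t=(\omega,1)$,
$W=\Gamma_0(q^k)\wr\langle\sigma\rangle$ and $W_0=\langle t\sigma,t^2\rangle$,
one of the following holds:
 \begin{description}
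 \item[(3a)] $p=2$, $k=1$, $q$ is a Fermat prime, and $H$ is $W$ or $W_0$;
 \item[(3b)] $p=2$, $q^k=9$, and $H$ is one of the fifteen groups of
 Lemma~\ref{fifteen};
 \item[(3c)] $p>2$, $q^k=2p^s+1$ with $s\ge0$, and
 $H=W_0\cong\mathsf{Dic}_{p^s}\times\C_{p^s}$; moreover $k=1$, or $(q,s)=(3,1)$,
 or $(q^k,p,s)=(3^5,11,2)$.
 \end{description}
\item[(4)] $p>2$, $|\Z(G)|=2$, $\Z(G)\cap G'=1$, and $G/\Z(G)$ is a doubly
transitive Frobenius group with complement $H$, where $H'$ is a $p$-group.
\item[(5)] $G\cong B(2^m)$, and either $p=2^m+1$ or $p=m=3$.
\item[(6)] $p=2$ and $G=F\rtimes H$, where $F$ is extraspecial of order $q^3$ and
exponent $q$ for a Mersenne prime $q$, and $H$ acts faithfully on $F/\Z(F)$ as
$\Gamma_0(q^2)$ or $\Gamma(q^2)$.
\end{description}
\end{mainthm}

\begin{rmk}
Theorem A of \cite{JZ} is false as printed, in the following three respects.
\begin{description}
\item[(i)] In (4) it requires $\Z(G)$ to be a direct factor. This omits, for
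example, $\mathsf{Dic}_3$ with $p\ge5$, whose character degrees are
$1,1,1,1,2,2$. For $p\nmid|G|$ the omitted groups are on P\'alfy's list.
\item[(ii)] In (5) it takes the Borel subgroup of $\mathrm{SU}_3(2^m)$. This
agrees with $B(2^m)$ for even $m$. For $p=m=3$ it has a center of order $3$, and
$\mathrm{PGU}_3(8)$ must be used.
\item[(iii)] In (6) it also allows $H\cong\mathsf Q_{2(q+1)}\times\C_{(q-1)/2}$
with $q\ge7$. The quaternion factor lies in $\SL_2(q)$, so $H$ has two orbits on
the nontrivial characters of $\Z(F)$, and $\nu(G)=3$.
\end{description}
Otherwise the two lists agree. Our (2c) is an explicit form of (2c) in
\cite{JZ}, and our (2f) is (2g) there. The two linear groups in (2f) of
\cite{JZ} are imprimitive and belong to (3a) and (3b).

We construct by hand the $23$ groups that \cite{JZ} names by their numbers in
the \textsf{GAP} library of primitive groups. The numbers given there are
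$19$, $25$, $99$, $18$, $82$, $51$ for the exceptional groups; $12$ and $69$ for
the groups $\langle\omega^2,\omega\phi\rangle$; and $36$, $37$, $41$, $61$--$63$,
$65$--$67$, $82$, $84$--$87$, $95$ for (3b). These numbers are only names. We
have not looked them up again, and the proof does not use them.
\end{rmk}

The reduction to affine groups and the use of simple groups with three prime
divisors follow \cite{JZ}. The main saving is Proposition~\ref{key}. In the
primitive linear groups of degree $n$ that it treats, a vector stabilizer has
$p$-part at most $n$, while a primitive prime divisor of $q^n-1$ exceeds $n$.
Comparing the two removes the need for \cite{Hup57} and \cite{Fou}. The use of
such primes in the study of transitive linear groups is classical, and goes back
at least to \cite{Hup57}.

Section 2 contains the auxiliary results. Solvable groups are treated in
Section 3 and nonsolvable groups in Section 4. Section 5 completes the proof of
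Theorem~\ref{thmA}.

\section{Auxiliary results}

Our notation for characters follows \cite{Nav}. A superscript $\sharp$ removes
the identity element or the trivial character from a set. A \emph{primitive
prime divisor} of $q^n-1$ is a prime modulo which $q$ has order $n$; it is
congruent to $1$ modulo $n$.

\begin{lem}\label{numbers}
\begin{description}
\item[(1)] If $q$ is a prime and $n\ge2$, then $q^n-1$ has a primitive prime
divisor, unless $q^n=2^6$, or $n=2$ and $q$ is a Mersenne prime.
\item[(2)] If $a\ge1$ and $2^a+1$ is a prime power, then either $a=3$, or $a$ is
a power of $2$ and $2^a+1$ is a Fermat prime.
\item[(3)] If $(3^k-1)/2=p^s$ with $k\ge3$ and $s\ge2$, then $(k,p,s)=(5,11,2)$.
\end{description}
\end{lem}

For (1) and (2) see \cite[IX.8.3 and IX.2.7]{HB}. Part (3) is due to Bugeaud and
Mignotte \cite{BM}, and is needed only for the last clause of (3c).

\subsection{Primitive linear groups}

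From now on $V$ is an $\F_q$-space of order $q^n$, with $q\ne p$. Orbits and
transitivity of a solvable group $H\le\GL(V)$ always refer to $V^\sharp$. We put
$P=\Op(H)$, and let $X$ be a Hall $p'$-subgroup of $H$. If $H'$ is a $p$-group,
then $H=P\rtimes X$ and $X$ is abelian.

We call $H$ \emph{semiregular} if $\Cent_H(v)=1$ for all $v\in V^\sharp$, and
\emph{$p'$-semiregular} if all these stabilizers are $p$-groups. In a
semiregular group, every abelian subgroup is cyclic, and so is every subgroup
whose order is a product of two primes \cite[V, \S8]{Hup}.

If $H$ permutes the summands of $V=V_1\oplus\dots\oplus V_j$, then it preserves
the number of nonzero components of a vector, so it has at least $j$ orbits. In
particular, transitive groups are primitive.

Let $H$ be primitive and let $A$ be an abelian normal subgroup. By Clifford's
theorem, $A$ spans a field $K\subseteq\mathrm{End}(V)$. So $A$ is cyclic and
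semiregular, and $H/\Cent_H(A)$ embeds in $\mathrm{Gal}(K/\F_q)$, whose order
divides $n$. If $|K|=q^n$, then $H\le\Gamma(q^n)$ and $A\le\Gamma_0(q^n)$. We use
these facts freely.

\begin{lem}\label{hall}
Let $H\le\GL(V)$ be primitive. Then $P$ has characteristic subgroups $U\le P_0$,
with $U=\Z(P_0)$ cyclic and $|P_0:U|=e^2=p^{2m}$, such that the following hold.
\begin{description}
\item[(1)] $e\,|P:P_0|$ divides $n$, and $|\Cent_P(v)|\le n$ for all
$v\in V^\sharp$. In particular, $p\mid n$ if $P$ is not cyclic.
\item[(2)] Let $Y\le H$ be a $p'$-group that centralizes $U$, which is automatic
if $p=2$. Then $Y/\Cent_Y(P)$ embeds in $\mathrm{Sp}_{2m}(p)$, so each prime
dividing its order is at most $e+1$.
\item[(3)] Let $p=2$, and let $y\in H$ be an element of odd order that does not
centralize $P$. If $n=2$, then $P=QU$, $U\le\Lambda$ and $H\le N$. If $n=4$,
$q\equiv3\pmod4$ and $y$ has order $5$, then $P\cong2^{1+4}_-$.
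\end{description}
\end{lem}

\begin{proof}
Every characteristic abelian subgroup of $P$ is cyclic. By P.~Hall's theorem
\cite[Theorem 5.4.9]{Gor}, $P$ is a central product $P_1D$, where $P_1$ is
extraspecial or trivial, and $D\ge\Z(P_1)$ is cyclic or a $2$-group of maximal
class and order at least $16$. Let $U$ be $D$ in the first case, and the cyclic
maximal subgroup of $D$ in the second. Then $P_0=P_1U$ equals both
$\Cent_P(\Phi(P))$ and $\Cent_P(U)$. Commutation gives a nondegenerate
symplectic form on $P_0/U$.

(1) Let $K$ be the field spanned by $U$. Then $|P:P_0|$ divides $[K:\F_q]$. The
absolutely irreducible representations of $P_0$ that are faithful on $U$ have
degree $e$, so $e$ divides $\dim_KV$. Hence $e\,|P:P_0|$ divides $n$. The group
$\Cent_{P_0}(v)$ meets $U$ trivially, so it embeds as a totally isotropic
subspace of $P_0/U$. Its order is thus at most $e$.

(2) The group $Y$ preserves the form. An element of $Y$ that is trivial on
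$P_0/U$ centralizes $U$, $P_0/U$ and $P/P_0$, and hence $P$. A prime other than
$p$ dividing $|\mathrm{Sp}_{2m}(p)|$ divides $p^i\pm1$ for some $i\le m$.

(3) In both cases (1) and (2) give $e=n$. So $K=\F_q$, $U$ is scalar and
$P=P_1U$. Let $n=2$. Then $P\not\cong\mathsf D_8$, as $y$ acts nontrivially, so
$P$ is a central product of $\mathsf Q_8$ and $U$. It has only one subgroup
isomorphic to $\mathsf Q_8$, which is therefore normal in $H$. Let $n=4$. Then
$U=\{\pm1\}$, so $P$ is extraspecial of order $32$. It has minus type because it
has an automorphism of order $5$.
\end{proof}

The group $2^{1+4}_-$ has no elementary abelian subgroup of order $8$. So its
vector stabilizers in dimension $4$ have order at most $2$. Elements of order
$5$ in $\GL_4(3)$ fix no nonzero vector. Therefore
\begin{equation}\label{E}
\text{if $E\le H\le\GL_4(3)$ and $5$ divides $|H|$, then $H$ is transitive,}
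\end{equation}
since each orbit has length divisible by $16$ and by $5$.

\begin{prop}\label{key}
Let $H\le\GL(V)$ be primitive, with $H'$ a $p$-group. Assume that $H$ is
transitive, or that it is $p'$-semiregular with two orbits.
\begin{description}
\item[(1)] If $P$ is cyclic, then $P$ is semiregular and $H\le\Gamma(q^n)$.
\item[(2)] If $P$ is not cyclic, then $p=2$. If moreover $H$ has two orbits,
then $n=2$.
\end{description}
\end{prop}

\begin{proof}
(1) The subgroup $A=P\times\Cent_X(P)$ is abelian, normal and
self-centralizing. Let $K$ be the field it spans. Then $H=A\langle h\rangle$,
where $h$ induces an automorphism of $K$ of order $j=|H:A|$. The element
$h^j\in A$ lies in the fixed field, so it is the norm of some $b\in K$. Thus
$(b^{-1}h)^j=1$. By Hilbert's Theorem 90, the semilinear map $b^{-1}h$ fixes a
vector $v\neq0$. Now $Kv$ is $H$-invariant, so $|K|=q^n$.

(2) We have $p\mid n$ by Lemma~\ref{hall}, so we may assume that $n>2$. Let a
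shortest orbit have length $(q^n-1)/\delta$. Then $q^n-1$ divides $\delta|H|$.
By Lemma~\ref{hall}(1), either $\delta=1$, or $\delta=1+p^c$ with $p^c\le n$. Let
$r$ be a primitive prime divisor of $q^n-1$, or let $r=7$ if $q^n=2^6$. Then
$r>n\ge p$.

If $r\mid\delta$, then $r=n+1=p^c+1$. Suppose that $r$ divides $|H|$, and let $R$
be the Sylow $r$-subgroup of $X$. As $r>n$, it centralizes $U$. If some
$y\in R^\sharp$ centralized $P$, then $y$ would be central in $H$. So $P$ would
lie in the centralizer of the field $\F_q[y]$, which is $\GL_1(q^n)$, or
$\GL_2(8)$ with $p=3$. Then $P$ would be cyclic. Hence $R$ embeds in
$\mathrm{Sp}_{2m}(p)$, and $n<r\le e+1$. This gives $r=n+1=e+1$. In both cases
the even number $n=r-1$ is a power of $p$, so $p=2$.

Assume now that $H$ has two orbits. We have shown that $n\geq4$ is a power of
$2$, and that $r=n+1$ is the only primitive prime divisor of $q^n-1$. Also $r^2$
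divides neither $\delta$ nor $|H|$, since it does not divide
$|\mathrm{Sp}_{2m}(2)|$ when $r=2^m+1$. All prime divisors of $(q^{n/2}+1)/2$ are
primitive, so this number divides $r^2$. Now $n\neq8$ because $r$ is prime, and
$3^{n/2}>2(n+1)^2$ for $n\ge16$. Hence $n=4$ and $q\in\{3,7\}$.

If $5$ divides $|H|$, then $P\cong2^{1+4}_-$ by Lemma~\ref{hall}(3). So
$\delta\le3$ and $25\nmid q^4-1$. Thus $q=3$, contrary to \eqref{E}.

Therefore $5\nmid|H|$, $\delta=5$ and $q=3$. As $|X|$ divides $80$, we get $H=P$.
This $2$-group has no noncyclic abelian normal subgroup, so it has a cyclic
subgroup of index $2$ \cite[Theorem 5.4.10]{Gor}. That subgroup is semiregular,
so all stabilizers have order at most $2$. This contradicts $\delta=5$.
\end{proof}

\subsection{Counting Brauer characters}

The kernels of the irreducible Brauer characters of $G$ intersect in $\Op(G)$.
So $\nu(G)=0$ if and only if $G'$ is a $p$-group.

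Let $L\trianglelefteq G$, and let $\theta\in\IBr(L)$ extend to its inertia group
$I$. Then $|\IBr(G|\theta)|=|\IBr(I/L)|$ by
\cite[Theorem 8.9 and Corollary 8.20]{Nav}, and this number is $1$ exactly when
$I/L$ is a $p$-group. We apply this when $L$ is an abelian $p'$-group with a
complement, or a $p'$-group of order coprime to $|G:L|$. In both cases $\theta$
extends.

\begin{lem}\label{count}
Let $\Op(G)=1$ and $1\ne L\trianglelefteq G$.
\begin{description}
\item[(1)] If $L\cap G'=1$, then $L$ is a central $p'$-group and
$\nu(G)=|L|\,\nu(G/L)$.
\item[(2)] If $L\le G'$, then $\nu(G)=\nu(G/L)+\sum_\theta|\IBr(G|\theta)|$, where
$\theta$ runs over representatives of the $G$-orbits on $\IBr(L)^\sharp$.
\item[(3)] If $G$ is nonabelian, then $\nu(G/L)<\nu(G)$.
\end{description}
\end{lem}

\begin{proof}
In (1), each $\lambda\in\Irr(L)$ extends to a linear Brauer character of $G$.
Multiplying by it maps $\IBr(G/L)$ bijectively onto $\IBr(G|\lambda)$. In (2),
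all linear Brauer characters of $G$ are trivial on $L$. For (3), apply (1) if
$L\cap G'=1$. Otherwise apply (2) to $L\cap G'$, which is not a $p$-group.
\end{proof}

We call $G$ \emph{affine} if $G=V\rtimes H$ for an irreducible subgroup $H\ne1$
of $\GL(V)$.

\begin{lem}\label{affine}
Let $G=V\rtimes H$ be affine. Then $\nu(G)=1$ if and only if $H$ is transitive
and $p'$-semiregular and $H'$ is a $p$-group. Also, $\nu(G)=2$ if and only if one
of the following holds:
\begin{description}
\item[(A)] $H$ is transitive, $H'$ is a $p$-group, and $|\Cent_H(v)|_{p'}=2$ for
$v\in V^\sharp$;
\item[(B)] $H$ is transitive and $p'$-semiregular, and $\nu(H)=1$;
\item[(C)] $H$ has two orbits and is $p'$-semiregular, and $H'$ is a $p$-group.
\end{description}
\end{lem}

\begin{proof}
By Lemma~\ref{count}(2), $\nu(G)=\nu(H)+\sum_\lambda|\IBr(\I_H(\lambda))|$, summed
over the $H$-orbits on $\Irr(V)^\sharp$. By Brauer's permutation lemma, $H$ has
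equally many orbits on $V^\sharp$ and on $\Irr(V)^\sharp$, and an element of $H$
has a fixed point on one set exactly when it has one on the other. Finally, if
$H'$ is a $p$-group, then $|\IBr(I)|=|I|_{p'}$ for all $I\le H$.
\end{proof}

\section{Solvable groups}

In this section $G$ is solvable and $\Op(G)=1$. So its Fitting subgroup
$\mathrm F(G)$ is a $p'$-group.

\begin{lem}\label{nilp}
Let $G$ be nilpotent. Then $\nu(G)=1$ if and only if $G$ is an extraspecial
$2$-group, and $\nu(G)=2$ if and only if $G$ is as in {\rm(1)}.
\end{lem}

\begin{proof}
Here $p\nmid|G|$. If $|G'|=r$ is prime, then every nonlinear irreducible
character has degree $|G:\Z(G)|^{1/2}$. So $\nu(G)=|\Z(G)|(r-1)/r$, and the claims
follow. Suppose that $1\le\nu(G)\le2$ and that $|G'|$ is not prime. Take
$Z\le G'\cap\Z(G)$ of prime order. Then $\nu(G/Z)=1$, so by induction $G/Z$ is
extraspecial, and its order is not a square. But only one $\chi\in\Irr(G)$ is
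nontrivial on $Z$. Hence $|Z|=2$ and $\chi(1)^2=|G/Z|$, a contradiction.
\end{proof}

\begin{lem}\label{reduce}
Let $G$ be nonnilpotent with $\nu(G)\le2$. Then either $G$ is affine, or
$\nu(G)=2$ and $G$ has a minimal normal subgroup $Z$ such that $G/Z$ is affine
and $\nu(G/Z)=1$. In the second case, $Z\cap G'=1$ or $Z=\Phi(G)\le G'$.
\end{lem}

\begin{proof}
Suppose that $\Phi(G)=1$. By Gasch\"utz's theorem, $G=\mathrm F(G)\rtimes H$, and
$\mathrm F(G)$ is a faithful completely reducible $H$-module. Thus
$G=VH\times\Z(G)$, where $1\ne V=[\mathrm F(G),H]\le G'$. By
Lemma~\ref{count}(2), $H$ has at most two orbits on $\Irr(V)^\sharp$. So $V$ is
irreducible and $VH$ is affine. By Lemma~\ref{count}(1), either $\Z(G)=1$, or
$|\Z(G)|=\nu(G)=2$ and $\nu(VH)=1$.

Now let $Z\le\Phi(G)$ be a minimal normal subgroup. As
$\mathrm F(G/Z)=\mathrm F(G)/Z$, the group $G/Z$ is nonnilpotent and
$\Op(G/Z)=1$. By Lemma~\ref{count}(3), $\nu(G/Z)=1$ and $\nu(G)=2$. In
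particular, a nonnilpotent group with $\Op=1$ and $\nu=1$ has trivial Frattini
subgroup, and is affine by the first paragraph. Applied to $G/Z$, this shows that
$Z=\Phi(G)$ and that $G/Z$ is affine.
\end{proof}

\subsection{Doubly transitive affine groups}

In this subsection and the next, $G=V\rtimes H$ is affine.

\begin{prop}\label{caseA}
Condition {\rm(A)} holds if and only if $G$ is as in {\rm(2c)}.
\end{prop}

\begin{proof}
Assume (A). Then $p$ is odd. By Proposition~\ref{key}, $P$ is cyclic and
semiregular, and $H\le\Gamma(q^n)$. So all stabilizers have order $2$. The
stabilizer of $1\in\F_{q^n}$ is then $\langle\phi^m\rangle$, where $n=2m$, and we
may assume that $\phi^m\in X$.

The abelian group $X$ preserves $\F_{q^m}$, the fixed space of $\phi^m$. Its
orbits on $\F_{q^m}^\sharp$ have length $|X|/2=(q^{2m}-1)_{p'}$. This number
therefore divides $q^m-1$, so $q^m+1$ is a power of $p$. Hence $q=2$, and $p$ is
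a Fermat prime by Lemma~\ref{numbers}(2).

Now $X=X_0\times\langle\phi^m\rangle$, where $X_0$ is semiregular of odd order
$2^m-1$. Since $\Aut(P)$ is a $\{2,p\}$-group, $X_0$ centralizes $P$. So $PX_0$ is
a cyclic normal subgroup of order $2^n-1$, and we may take it to be
$\Gamma_0(2^n)$. This is (2c).

Conversely, in (2c) the group $H$ is transitive, its stabilizers have order $2$,
and $|H'|=2^m+1$.
\end{proof}

\begin{prop}\label{caseB}
Condition {\rm(B)} holds if and only if $G$ is as in {\rm(2a)} or {\rm(2b)}, or
$p=2$ and $H$ is one of the first three exceptional groups.
\end{prop}

\begin{proof}
Assume (B). Then $X$ is semiregular of order $(q^n-1)_{p'}$, and it is isomorphic
to a Hall $p'$-subgroup of $H/P$. By Lemmas~\ref{nilp}, \ref{reduce} and
\ref{affine}, $H/P$ is an extraspecial $2$-group or a doubly transitive affine
group. Once $n$ is known to be even, we write $u=q^{n/2}$.

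Suppose that $H/P$ is extraspecial. Then $p$ is odd and $X\cong\mathsf Q_8$. So
$n$ is even and $(u-1)(u+1)=8p^a$ for some $a$. One of the two even factors is
prime to $p$, so it is $2$ or $4$, and $u\in\{3,5\}$. If $u=5$, then $|P|=3$, and
$\Cent_X(P)$ is the subgroup of order $4$ of $\Gamma_0(25)$. This subgroup is
scalar, which is impossible in $\mathsf Q_8$. So $q^n=9$, $P=1$ and (2a) holds.

Suppose that $H/P$ is affine. Its socle embeds in $X$, so it has prime order
$r>2$, and $H/P\cong\C_r\rtimes\C_{r-1}$. Since $X$ has no nonabelian subgroup
whose order is a product of two primes, $|X|=r$. Hence $p=2$, $r=2^k+1$ for some
$k$, and $q^n-1=2^cr$. If $X$ centralizes $P$, then $X\trianglelefteq H$, and
$r-1=|H:\Cent_H(X)|$ divides $n$. Otherwise $P$ is not cyclic. In both cases $n$
is even.

One of $u\pm1$ is twice an odd number. It is not $2$, so it is $2r$, and the
other is a power of $2$. So either $r+1$ is a power of $2$, which gives $r=3$ and
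$u=7$, or $u=2r-1=2^{k+1}+1$. By Lemma~\ref{numbers}(2),
\[
(q^n,r)\in\{(5^2,3),\ (7^2,3),\ (3^4,5)\}.
\]

Let $X\trianglelefteq H$. The field spanned by $X$ has degree divisible by
$r-1=n$. So $q\ne7$ and $H\Gamma_0(q^n)=\Gamma(q^n)$. Thus
$H=\langle\omega^d,\omega^i\phi\rangle$, where
$\langle\omega^d\rangle=H\cap\Gamma_0(q^n)$ has $d$ orbits. Transitivity means
that $j\mapsto q(j+i)$ is a $d$-cycle modulo $d$, and it forces $d\mid n$. For
$q=3$ and $d=4$ this map has order $2$. So $d=1$, or $d=2$ and $i$ is odd. This is
(2b).

Let $X$ act nontrivially on $P$, and apply Lemma~\ref{hall}(3). If $q^n=3^4$, then
$P=E$, and $H/E$ is a subgroup of order $20$ of $\mathsf S_5$. This determines
$H$ up to conjugacy. If $n=2$, then $H/P\cong\mathsf S_3$ acts faithfully on
$P/U$. So $H\Lambda=N$ and $H'=N'$.
\begin{itemize}
\item For $q=5$, the group $N$ contains a Sylow $2$-subgroup of $\GL_2(5)$, so the
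determinant identifies $N/N'$ with $\F_5^\times$. It maps $\Lambda$ onto
$\{\pm1\}$. Hence $H=N$.
\item For $q=7$, we have $|N/N'|=6$ and $|H|_3=3$. So $H$ is the unique subgroup
of order $48$ between $N'$ and $N$, which is $N\cap\SL_2(7)$.
\end{itemize}

Conversely, all these groups are transitive. For the exceptional ones, use
\eqref{E} and the fact that $q'$-subgroups of $\SL_2(q)$ are semiregular. Their
orders show that they are $p'$-semiregular. Finally, $H/P$ is $\mathsf Q_8$ or
$\C_r\rtimes\C_{r-1}$, so $\nu(H)=1$.
\end{proof}

\subsection{Affine groups of rank 3}

We start in dimension $2$. Part (2) of the next lemma is used in Section 3.3.

\begin{lem}\label{plane}
Let $p=2$. Let $H\le\GL_2(q)$ be primitive and $2'$-semiregular, with $H'$ a
$2$-group and $P$ not cyclic.
\begin{description}
\item[(1)] If $H$ has two orbits, then $H$ is as in {\rm(2d)}, {\rm(2e)} or
{\rm(2f)}, or is one of the last three exceptional groups.
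\item[(2)] If $H$ is transitive and $q$ is a Mersenne prime, then either
$H=\Gamma(q^2)$, or $\det H$ has odd order.
\end{description}
\end{lem}

\begin{proof}
Suppose first that $X$ does not centralize $P$. By Lemma~\ref{hall}(3),
$Q\le H\le N$ and $H\Lambda/\Lambda\cong\mathsf A_4$. As $3$ divides $|X|$, which
divides $q^2-1$, we have $q>3$. Since $Q$ is irreducible, the orbits of $H$ on the
$q+1$ lines of $V$ have length $4$, $6$ or $12$. So $H$ can be transitive only for
$q\in\{5,11\}$, and we may assume that we are in (1). Then
$q\in\{5,7,11,17,23\}$.

Let $y\in X$ be a nonscalar $3$-element. Then $\det y=1$. Indeed, $3\nmid q-1$ if
$q\ne7$, and for $q=7$ the eigenvalues of $y$ must be $2$ and $4$. Hence
$N'=\langle Q,y\rangle\le H$ and $H=N'(H\cap\Lambda)$. Recall that $N'$ is
semiregular of order $24$.
\begin{itemize}
\item For $q=5$, the group $N'$ is transitive. For $q=11$, it has five orbits, and
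$N'\Lambda=N'\times\C_5$ is transitive. So these values do not occur.
\item For $q=7$, we get $H=N'$ because $X$ is cyclic.
\item For $q=17$ or $23$, there are two orbits on lines, one of length $12$. A line
in that orbit has stabilizer $H\cap\Lambda$, which must be transitive on its
nonzero vectors. So $H=N'\Lambda$.
\end{itemize}

Suppose now that $X$ centralizes $P$. As $P$ is nonabelian, it is absolutely
irreducible, and $X$ is scalar. Put $\tau=(q+1)_2$. A Sylow $2$-subgroup of
$\GL_2(q)$ is monomial if $q\equiv1\pmod4$. If $q\equiv3\pmod4$, it is isomorphic
to $\mathsf{SD}_{4\tau}$, lies in $\Gamma(q^2)$, and meets $\SL_2(q)$ in
$\mathsf Q_{2\tau}$ \cite{CF}. By primitivity $q\equiv3\pmod4$. So
$H\le\Gamma(q^2)$, and $|X|$ divides $(q-1)/2$.

Stabilizers have order at most $2$, and $P$ is semiregular exactly when it is
generalized quaternion. A shortest orbit has length $(q^2-1)/\delta$ with
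$\delta\le3$, and the odd part of this length is $|X|$. Note that
\[
q^2-1=2\tau\cdot\frac{q+1}{\tau}\cdot\frac{q-1}{2}.
\]
If $\delta\le2$, it follows that $q+1=\tau$ and $|X|=(q-1)/2$, and all orbits of
$P$ have length $2\tau/\delta$. For $\delta=1$, the group $P$ is
$\mathsf Q_{2\tau}$ or $\mathsf{SD}_{4\tau}$, which gives (2). For $\delta=2$, it
is $\mathsf Q_\tau$ or $\mathsf D_{2\tau}$, which gives (2d) or (2e).

If $\delta=3$, then the longer orbit is regular, $P\cong\mathsf{SD}_{4\tau}$, and
$q+1\in\{\tau,3\tau\}$. If $q+1=\tau$, then $P$ is the only Sylow $2$-subgroup of
$\Gamma(q^2)$. It contains the stabilizer in $\Gamma(q^2)$ of every nonzero
vector, so there is no regular orbit. Hence $q+1=3\tau$ and $|X|=(q-1)/2$, which
gives (2f).
\end{proof}

\begin{prop}\label{caseC1}
Let $H$ be primitive. Then {\rm(C)} holds if and only if $G$ is as in
{\rm(2d)}, {\rm(2e)} or {\rm(2f)}, or $p=2$ and $H$ is one of the last three
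exceptional groups.
\end{prop}

\begin{proof}
Assume (C). If $P$ is cyclic, then Proposition~\ref{key}(1) gives (2d). Otherwise
$p=n=2$, and Lemma~\ref{plane} applies.

The converse is clear for (2d), and for $N'$ with $q=7$. Let $H=N'\Lambda$ with
$q=17$ or $23$. The elements of order $3$ in $H/\Lambda\cong\mathsf A_4$ fix no
line. Its involutions fix six lines in all if $q=17$, and none if $q=23$. So $H$
has two orbits on lines, hence on $V^\sharp$, and stabilizers have order at most
$2$. Also $H'=Q$.

In (2e) and (2f), $H'$ is a $2$-group and stabilizers have order at most $2$. Put
$H_0=H\cap\Gamma_0(q^2)$. In (2e), $H_0$ has two orbits. As $H$ has order $q^2-1$
and is not semiregular, it has the same two orbits. In (2f), $H_0$ has three
orbits. Since $q\equiv-1\pmod3$, an element of $H\setminus H_0$ induces a
transposition on them. So $H$ has two orbits, the longer of which is regular.
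\end{proof}

We turn to imprimitive groups. For $V=V_1\oplus V_2$ put
$\Delta_1=V_1^\sharp\cup V_2^\sharp$ and $\Delta_2=V^\sharp\setminus\Delta_1$. Let
$H$ have orbits $\Delta_1$ and $\Delta_2$, and let $T$ be the group induced on
$V_1$ by its stabilizer. Then $T$ is transitive. Identifying $V_2$ with $V_1$ by
an element of $H$, we get $H\le T\wr\langle\sigma\rangle$.

Suppose that $T$ is regular. Then the stabilizers of $T\wr\langle\sigma\rangle$ on
$\Delta_2$ are the conjugates of $\langle\sigma\rangle$. Hence
\begin{equation}\label{wreath}
H=T\wr\langle\sigma\rangle\quad\text{or}\quad H=\ker\chi,
\end{equation}
where $\chi$ is a character of order $2$ of $T\wr\langle\sigma\rangle$ with
$\chi(\sigma)=-1$ that is nontrivial on $T$. Conversely, each of these groups has
orbits $\Delta_1$ and $\Delta_2$, and $\ker\chi$ is regular on $\Delta_2$. If
$T=\Gamma_0(q^k)$, then $\chi$ is unique and $\ker\chi=W_0$.

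The next lemma lists the groups in (3b). Such groups also occur in Ninomiya's
work on groups with three $p$-regular classes; see \cite{CL}.

\begin{lem}\label{fifteen}
Let $|V_i|=9$, and put $S=\Gamma(9)\wr\langle\sigma\rangle$. There are fifteen
conjugacy classes of $2$-subgroups $H\le\GL_4(3)$ with orbits $\Delta_1$ and
$\Delta_2$:
\begin{itemize}
\item $T\wr\langle\sigma\rangle$ and one subgroup $\ker\chi$, for each of
$T=\C_8$ and $T=\mathsf Q_8$;
\item $S$, and the five maximal subgroups of $S$ other than the base group that do
not contain $\langle(\phi,1),\sigma\rangle$;
\item four subgroups of index $4$ in $S$, described in the proof;
\item a Sylow $2$-subgroup of $\Gamma(81)$.
\end{itemize}
\end{lem}

\begin{proof}
The transitive $2$-subgroups of $\GL_2(3)$ are $\C_8$, $\mathsf Q_8$ and
$\Gamma(9)\cong\mathsf{SD}_{16}$, up to conjugacy. For the first two use
\eqref{wreath}. The three characters $\chi$ for $\mathsf Q_8$ are permuted
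transitively by $\SL_2(3)$, acting diagonally.

Let $T=\Gamma(9)$. It is self-normalizing in $\GL_2(3)$, so conjugacy of our
groups in $\GL_4(3)$ amounts to conjugacy under $T\times T$. By Goursat's lemma
there are $M\trianglelefteq T$, $\alpha\in\Aut(T/M)$ and $u\in T$ with
\[
H=\{(x,y): yM=(xM)^\alpha\}\,\langle(1,u)\sigma\rangle .
\]
The right side is a group of order $32|M|$ precisely when $\alpha$ fixes $uM$ and
$\alpha^2$ is conjugation by $u^{-1}$. As $|\Delta_2|=64$, we have $M\neq1$.

If $|M|\ge8$, then $H$ is $S$ or one of its seven maximal subgroups. A maximal
subgroup is transitive on $\Delta_2$ unless it contains the stabilizer
$\langle(\phi,1),\sigma\rangle$, and just one does. Discarding that one and the
base group leaves five.

If $|M|=4$, then $M=\langle\omega^2\rangle$, $T/M\cong\C_2\times\C_2$ and
$\alpha^2=1$. The two orbits of $M$ on $V_1^\sharp$ are preserved by $\phi$ and
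swapped by $\omega$. So $H$ is transitive on $\Delta_2$ if and only if $\alpha$
moves $\phi M$ or $u\notin\langle M,\phi\rangle$. Conjugation by $(y,1)$ keeps
$\alpha$, and multiplies $uM$ by $(yM)(yM)^\alpha$. So we may take $u=1$ if
$\alpha\ne1$. This leaves four classes: $\alpha=1$ with
$u\in\{\omega,\omega\phi\}$, and $u=1$ with $\alpha$ one of the two involutions
that move $\phi M$.

If $|M|=2$, then $T/M\cong\mathsf D_8$ and $H$ is regular on $\Delta_2$.
Conjugation by $(1,y)$ changes $\alpha$ by an arbitrary inner automorphism. If
$\alpha=1$, then $(\phi,\phi)\in H$ fixes a vector in $\Delta_2$. So we may take
$\alpha$ to be a fixed outer automorphism of order $2$. Then $uM$ is central, and
it is nontrivial since $\sigma\notin H$. Thus there is at most one class. A Sylow
$2$-subgroup of $\Gamma(81)$ containing the Galois group belongs to it: it has
order $64$, has two orbits, and induces $\Gamma(9)$ on $V_1=\F_9$.
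\end{proof}

Chen and Lewis \cite{CL} list sixteen subgroups of $S$, found with
\textsf{Magma}. The proof above also gives sixteen classes if conjugacy is taken
in $S$, since the three characters $\chi$ for $\mathsf Q_8$ then form two orbits.

\begin{prop}\label{caseC2}
Let $H$ be imprimitive. Then {\rm(C)} holds if and only if $G$ is as in {\rm(3)}.
\end{prop}

\begin{proof}
Assume (C). Then $V=V_1\oplus V_2$ with $|V_i|=q^k$, and the orbits are $\Delta_1$
and $\Delta_2$. Their lengths $2(q^k-1)$ and $(q^k-1)^2$ have the same $p'$-part.
Also $q^k\neq2$, since $V$ is irreducible. So $q^k=2p^s+1$ with $s\ge0$. The
group $T$ is transitive and $p'$-semiregular, and $T'$ is a $p$-group.

Let $p=2$. Then $H$ is a $2$-group. By Lemma~\ref{numbers}(2), either $q^k=9$ and
Lemma~\ref{fifteen} gives (3b), or $q^k$ is a Fermat prime and \eqref{wreath}
gives (3a).

Let $p>2$. By Proposition~\ref{key}, $\Op(T)$ is cyclic and $T$ is regular. So
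$T=\Op(T)\times\{\pm1\}$ is cyclic, and $T=\Gamma_0(q^k)$. Since $\sigma$ fixes a
nonzero vector, \eqref{wreath} gives $H=W_0$. Suppose that $k>1$. As
$q^k\equiv3\pmod4$, the number $k$ is odd. So $q^k-1$ has a primitive prime
divisor, which must be $p$. Hence $q-1=2$, and Lemma~\ref{numbers}(3) gives the
last clause of (3c).

Conversely, the groups in (3a) and (3b) are $2$-groups with two orbits. In (3c),
the stabilizers of $W_0$ on $\Delta_1$ and $\Delta_2$ have orders $p^s$ and $1$.
Moreover
$W_0=(\langle\omega^2\rangle\times\langle\omega^2\rangle)\rtimes
\langle t^{p^s}\sigma\rangle$. The element $t^{p^s}\sigma$ has order $4$,
centralizes the diagonal and inverts the antidiagonal. So
$W_0\cong\C_{p^s}\times\mathsf{Dic}_{p^s}$, and $W_0'$ is a $p$-group.
\end{proof}

\subsection{Groups with nonabelian Fitting subgroup}

The eigenvalue method in the next proof is that of Higman \cite{Hig}. The Sylow
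$2$-subgroup of $B(2^m)$ can also be recognized from the theorem of Brenner,
Camina and Lewis \cite{BCL}, which we do not use.

\begin{prop}\label{frattini}
Suppose that $\nu(G)=2$, that $Z=\Phi(G)\le G'$ is a minimal normal subgroup, and
that $G/Z$ is affine with $\nu(G/Z)=1$. Then {\rm(5)} or {\rm(6)} holds.
Conversely, the groups in {\rm(5)} and {\rm(6)} have $\nu(G)=2$.
\end{prop}

\begin{proof}
Put $F=\mathrm F(G)$ and $V=F/Z$, with $|V|=q^n$. By Lemma~\ref{affine}, $G/F$ is
transitive and $p'$-semiregular on $V$, and its derived subgroup is a $p$-group.
In particular, $q\nmid|G/F|$.

Exactly one irreducible Brauer character of $G$ is nontrivial on $Z$. So all
irreducible characters of $F$ that are nontrivial on $Z$ are $G$-conjugate. This
would fail if $F=Z\times\mathrm O_q(F)$. Hence $F$ is a $q$-group, $Z\le\Z(F)$ and
$G=F\rtimes H$. Write $|Z|=q^d$.

Let $\lambda\in\Irr(Z)^\sharp$ and $I=\I_H(\lambda)$. Both the $q$-group $\Irr(V)$
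and the $q'$-group $I$ are transitive on $\Irr(F|\lambda)$. So this set has only
one element $\theta$, which means that the form $\lambda([x,y])$ on $V$ is
nondegenerate. Since $|\IBr(G|\theta)|=1$, the group $I$ is a $p$-group.

For $x\in V^\sharp$, the map $y\mapsto[x,y]$ from $V$ to $Z$ kills $x$. It is
onto, because no $\lambda\ne1$ is trivial on its image. Thus $Z=F'=\Phi(F)$. As
$H$ is transitive on $\Irr(Z)^\sharp$, we obtain
\[
d<n\qquad\text{and}\qquad(q^n-1)_{p'}=|H|_{p'}=(q^d-1)_{p'}.
\]

Let $p=2$. Then $q^n-1$ has no primitive prime divisor. So $n=2$, $d=1$ and $q$ is
a Mersenne prime. The $q$th power map $V\to Z$ is an $H$-homomorphism, hence
trivial, and $F$ has exponent $q$. Now $H$ acts on $Z$ by the determinant, so
$\det H=\F_q^\times$. If $P$ is cyclic, then $H$ is abelian and equals
$\Gamma_0(q^2)$. Otherwise $H=\Gamma(q^2)$ by Lemma~\ref{plane}(2). So (6) holds.

Let $p>2$. By Proposition~\ref{key}, $P$ is cyclic and $H$ is regular on
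$V^\sharp$. So $d\mid n$, and $I$ is a cyclic normal subgroup of $H$ of order
$(q^n-1)/(q^d-1)\ge q^{n/2}+1$. The eigenvalues on $V$ of a generator of $I$ are
the Galois conjugates of one element $\zeta\in\F_{q^n}$ of order $|I|$. As $I$
preserves a nondegenerate form, $\zeta^{-1}=\zeta^{q^j}$ for some $j<n$. So $|I|$
divides both $q^j+1$ and $q^{n-j}+1$. This forces $|I|=q^{n/2}+1$ and $n=2d$.

Since $q^d+1$ is a power of $p$, we get $q=2$, and either $p=2^d+1$ or $p=d=3$.
Now $\Aut(P)$ is a $\{2,p\}$-group and $|X|$ is odd. So $H=P\times X$ is cyclic.

Identify $V$ with $\F_{2^{2d}}$ and $H$ with its multiplicative group
$\langle\omega\rangle$. Identify $Z$ with $\F_{2^d}$, on which $\omega$ acts as
multiplication by an element $\eta$ of order $2^d-1$. Commutation makes $Z$ a
quotient of $V\otimes V$. Comparing eigenvalues, $\eta=\omega^{2^i+2^j}$ with
$0\le i\le j<2d$. So $2^d+1$ divides $1+2^{j-i}$, whence $j-i=d$. After a Galois
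twist of $Z$, each $\mu\in H$ acts on $Z$ as $\mu\bar\mu$. The squaring map
$V\to Z$ is nonzero and $H$-equivariant. So after rescaling $Z$ it is
$a\mapsto a\bar a$, exactly as in $B(2^d)$.

A central extension of one elementary abelian $2$-group by another is determined
by its squaring map. So we may identify $F$ with the Sylow $2$-subgroup of
$B(2^d)$, in such a way that $H$ and the complement in $B(2^d)$ induce the same
group on $V$. The automorphisms of $F$ that are trivial on $V$ form a $2$-group.
By the Schur--Zassenhaus theorem the two complements are conjugate in $\Aut(F)$.
Thus $G\cong B(2^d)$.

Conversely, assume (5) or (6), and put $F=\mathrm F(G)$ and $Z=\Z(F)$. Then
$\nu(G/Z)=1$ by Lemma~\ref{affine}. Each $\lambda\in\Irr(Z)^\sharp$ gives a
nondegenerate form on $F/Z$, so it lies under a unique irreducible character of
$F$. The complement is transitive on $\Irr(Z)^\sharp$, with stabilizers of order
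$2^m+1$, $q+1$ or $2(q+1)$. These are $p$-groups, so Lemma~\ref{count}(2) gives
$\nu(G)=2$.
\end{proof}

\section{Nonsolvable groups}

The nonabelian simple groups whose order has exactly three prime divisors are
\[
\mathsf A_5,\ \PSL_2(7),\ \mathsf A_6,\ \PSL_2(8),\ \PSL_2(17),\ \PSL_3(3),\
\mathrm{PSU}_3(3),\ \mathrm{PSU}_4(2);
\]
see \cite[p.~12]{Gor82}. We read their conjugacy classes from the \textsf{Atlas}
\cite{Atlas}.

\begin{thm}\label{nonsol}
Let $G$ be nonsolvable with $\Op(G)=1$. Then $\nu(G)=2$ if and only if $(G,p)$ is
one of the six pairs in Theorem~\ref{thmA}.
\end{thm}

\begin{proof}
Assume that $\nu(G)=2$. Let $C$ be the centralizer of a nonabelian chief factor.
Then $G/C$ has a nonabelian minimal normal subgroup $S$ with trivial centralizer.
By Burnside's theorem, $|S|$ has two prime divisors $r$ and $s$ other than $p$. So
$G/C$ has at least two orbits on the nontrivial $p$-regular classes of $S$. By
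Brauer's permutation lemma, it has equally many on $\IBr(S)^\sharp$.
Lemma~\ref{count} now shows that $C=1$ and that there are exactly two orbits.

Thus the nontrivial $p$-regular elements of $S$ form two $G$-classes, with element
orders $r$ and $s$. As there is no element of order $rs$, the group $S$ is simple.
Its prime divisors are $p$, $r$ and $s$, so it is on the list above.

Let $p=2$. The groups $\PSL_2(8)$ and $\PSL_2(17)$ have elements of order $9$. Each
of the last three groups has elements of order $3$ with different centralizer
orders. So $S$ is $\mathsf A_5$, $\PSL_2(7)$ or $\mathsf A_6$. In the first two
cases, $G$ must fuse the two classes of order $5$ or $7$, so $G$ is $\mathsf S_5$
or $\mathrm{PGL}_2(7)$. In $\mathsf A_6$ it must fuse the two classes of order $3$
and also the two of order $5$. This happens exactly for $\mathrm M_{10}$ and
$\Aut(\mathsf A_6)$.

Let $p>2$. Then $S$ has no element of order $4$, so $S$ is $\mathsf A_5$ or
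$\PSL_2(8)$. For $\PSL_2(8)$, the elements of order $9$ force $p=3$. Its three
classes of order $7$ must be fused, so $G=\mathrm{P\Sigma L}_2(8)$. For
$\mathsf A_5$ we have $p\in\{3,5\}$. Counting $p$-regular classes gives
$\nu(\mathsf A_5)=\nu(\mathsf S_5)=3$ for $p=3$, and $\nu(\mathsf S_5)=4$ for $p=5$.
Only $(\mathsf A_5,5)$ remains.

Conversely, in all six cases $G/S$ is a $p$-group and $S$ contains exactly three
$p$-regular classes of $G$. So $G$ has three irreducible Brauer characters, and
only the trivial one is linear.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

By Theorem~\ref{nonsol} and Lemma~\ref{nilp}, we may assume that $G$ is solvable
and not nilpotent. For affine groups, Lemma~\ref{affine} and
Propositions~\ref{caseA}, \ref{caseB}, \ref{caseC1} and \ref{caseC2} show that
$\nu(G)=2$ exactly in cases (2) and (3).

Suppose that $\nu(G)=2$ and that $G$ is not affine. Let $Z$ be as in
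Lemma~\ref{reduce}, and write $G/Z=V\rtimes H$. If $Z=\Phi(G)\le G'$, then (5) or
(6) holds by Proposition~\ref{frattini}. Otherwise $Z\cap G'=1$. By
Lemma~\ref{count}(1), $Z$ is central of order $2$ and $p$ is odd. By
Lemma~\ref{affine} and Proposition~\ref{key}, $H'$ is a $p$-group and $H$ is
regular on $V^\sharp$. So $G/Z$ is a doubly transitive Frobenius group,
$Z=\Z(G)$, and (4) holds.

Conversely, in (4) we have $\Op(G/\Z(G))=1$, so $\nu(G)=2\,\nu(G/\Z(G))=2$ by
Lemmas~\ref{count}(1) and \ref{affine}. Cases (5) and (6) are covered by
Proposition~\ref{frattini}. \qed

\begin{rmk}
In (4), the group $G$ is the fiber product of $V\rtimes H$ and $G/G'$ over the
cyclic group $H/H'$. So either $G\cong(V\rtimes H)\times\C_2$, or $|V|$ is odd and
$G/G'$ is cyclic of order $2|H/H'|$. The groups of the second kind are those
missing from case (4) of \cite{JZ}.
\end{rmk}

\end{document}
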